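# The Infinite Inert Drift Atlas Model: Stationary Distributions and Their Domains of Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive (inert) particle is driven by a constant force $g$ into a gas of infinitely many Brownian particles. They reflect off it and reduce its velocity by their collision local time. Banerjee, Budhiraja and Estevez asked for the stationary distributions of the velocity and gaps in this system, for their domains of attraction, and for its hydrodynamic behavior. We show that the stationary distributions are exactly the mixtures of explicit Gaussian–Exponential product measures $\pi_a$, $a\ge0$. No moment or growth assumption is needed. An initial configuration $x_1\le x_2\le\cdots$ is attracted to $\pi_a$ in time average if and only if $(\log n)/x_n\to a$. The convergence then also holds along almost every path, and in law outside a set of times of density zero. We further obtain a Stefan-type hydrodynamic limit and show that, under $\pi_0$, the inert particle scales to a fractional Brownian motion. The main tool is an almost sure bound on entropy production, obtained by time reversal.

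## 1. Introduction

### 1.1 Motivation and Model Description

Knight [14] proposed an inert particle struck by a Brownian particle as a model of a semi-permeable membrane in a fluid with impurities. We study such a membrane when a constant force presses it against infinitely many impurities. The basic question is whether the collisions, which are its only source of randomness, bring it to equilibrium, and if so to which one.

Fix $g>0$, a velocity $v\in\mathbb R$ and gaps $\mathbf z\in\mathbb R_+^{\mathbb N}$, and put $x_n=z_1+\dots+z_n$. Let $W_1,W_2,\dots$ be independent standard Brownian motions. The *infinite inert drift Atlas model* is the system
$$
\begin{aligned}
X_0(t)&=\int_0^tV(s)\,ds,\qquad V(t)=v+gt-L(t),\qquad L=\sum_{i\ge1}\ell_i,\\
X_i(t)&=x_i+W_i(t)+\ell_i(t)\ \ge\ X_0(t),\qquad i\ge1 .
\end{aligned}\tag{1.1}
$$
Here $\ell_i$ is continuous and nondecreasing, starts at $0$, and increases only when $X_i=X_0$. Let $X_0=X_{(0)}\le X_{(1)}\le\cdots$ be the ranked positions and $Z_i=X_{(i)}-X_{(i-1)}$ the gaps. Our subject is the long-time behavior of $(V,\mathbf Z)$.

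### 1.2 Previous Work

Inert drift systems with one diffusing particle are studied in [14, 5, 7], and a mean field limit in [6]. Banerjee, Budhiraja and Estevez [4] treated (1.1) with $N<\infty$ Brownian particles. They proved that the stationary distribution is unique, has product form, and is approached exponentially fast. In [4, Section 1.6] they posed two problems for $N=\infty$. The first is to find the stationary distributions and their domains of attraction. The second is to find the hydrodynamic limit and the path asymptotics of the lowest particles.

The closest infinite system is the Atlas model, in which there is no inert particle and the lowest Brownian particle has drift $g$. Pal and Pitman [17] found one stationary gap distribution for it, and Sarantsev and Tsai [20] found a one-parameter family. Banerjee and Budhiraja [3] showed that these laws are extremal and, under an integrability condition, the only ones of product form. Sufficient conditions for convergence appear in [19, 9], and for convergence of time averages in [2]. Hydrodynamic limits are proved in [8, 1], and equilibrium fluctuations in [10]. For non-interacting particles, Ruzmaikina and Aizenman [18] characterized the states that are stationary as seen from the leading particle.

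### 1.3 Analytical Challenges

Much of the Atlas theory uses the fact that ordered initial gaps remain ordered. In (1.1), a small gap produces collisions, which lower $V$ and can make the gap larger later. Comparison arguments are therefore unavailable. The process is also neither reversible nor hypoelliptic, and the stationary laws of the finite systems converge only to $\pi_0$. Finally, tightness is not evident: a dense cluster can throw the inert particle into a long flight, from which it returns at high speed.

### 1.4 Main Contributions

We address both problems of [4]. Theorem 2.1 identifies the largest state space on which the system exists. Theorem 2.2 classifies all stationary distributions on that space, and Theorem 2.3 gives the exact time-averaged domain of attraction of each extremal one. Theorem 2.4 describes the evolution from every configuration of at most exponential growth, including those whose time averages do not converge. Theorem 2.5 gives the hydrodynamic limit and the path asymptotics for Poisson initial configurations.

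### 1.5 Approach

The finite system is invariant under time reversal combined with $V\mapsto-V$. We use this to compare it with independent Brownian motions started at the same points. The resulting inequality (Proposition 4.3) does not depend on the number of particles. Its right side has two terms, which cancel to leading order when the configuration grows at most exponentially. Suitable test functions on its left side then give tightness and identify all limit points. The same inequality excludes faster growth from stationary states.

Controlling local equilibrium by entropy production is the idea of [11, 21]. Our pathwise form of it is related to the fluctuation relation of [15] and uses the forward–backward martingale decomposition of [16]. Removing the drift $V$ by Girsanov's theorem is a device taken from [4].

### 1.6 Future Directions

We expect that the exceptional set of times in Theorem 2.3(iv) can be removed, but we do not prove this. We also obtain no rates of convergence.

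### 1.7 Notation and Preliminaries

The space $\mathbb R\times\mathbb R_+^{\mathbb N}$ has the product topology. We write $p_t$ for the $N(0,t)$ density, $\Psi(r)=\int_r^\infty p_1$, $Y_i=X_i-X_0$ and $q_n=\sqrt{2\log n}$. Constants $c,C$ may depend on $g$ and the initial state. Constants implicit in almost sure $O(\cdot)$ and $o(\cdot)$ statements may be random.

We often use Skorokhod's formula and a one-sided bound on $V$:
$$
\ell_i(t)=\sup_{s\le t}\big(X_0(s)-x_i-W_i(s)\big)^+,\qquad V(t)\le V(s)+g(t-s)\quad(s\le t).\tag{1.2}
$$
By Tanaka's formula, as in [4], there are independent Brownian motions $B_k$ such that
$$
X_{(k)}=x_k+B_k+\tfrac12(\Lambda_k-\Lambda_{k+1}),\quad k\ge1,\qquad \Lambda_1=2L.\tag{1.3}
$$
Each $\Lambda_k$ is nondecreasing and increases only when $Z_k=0$. With $N$ particles, $\Lambda_{N+1}=0$.

## 2. Main Results

Let $\mathcal S=\{(v,\mathbf z):x_n/\sqrt{\log n}\to\infty\}$.

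**Theorem 2.1.** *If $(v,\mathbf z)\in\mathcal S$, then (1.1) has a pathwise unique strong solution, and $(V,\mathbf Z)$ is a strong Markov process on $\mathcal S$. If $(v,\mathbf z)\notin\mathcal S$, then almost surely (1.1) has no solution on $[0,\infty)$.*

Denote the transition kernel by $P^t$. For $a\ge0$ define
$$
\pi_a=N\big(-\tfrac a2,\tfrac12\big)\otimes\bigotimes_{i\ge1}\operatorname{Exp}\big(2g+(i-1)a\big),
$$
where the exponential laws are specified by their rates. By the strong law of large numbers, $(\log n)/x_n\to a$ almost surely under $\pi_a$.

**Theorem 2.2.** *A probability measure on $\mathcal S$ is stationary if and only if it equals $\int\pi_a\,\nu(da)$ for a probability measure $\nu$ on $[0,\infty)$. The measure $\nu$ is unique.*

**Theorem 2.3.** *For $(v,\mathbf z)\in\mathcal S$ and $a\ge0$, the following are equivalent.*

(i) *$(\log n)/x_n\to a$.*

(ii) *$\frac1T\int_0^TP^t((v,\mathbf z),\cdot)\,dt\to\pi_a$ weakly.*

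(iii) *Almost surely, $\frac1T\int_0^T\delta_{(V(t),\mathbf Z(t))}\,dt\to\pi_a$ weakly.*

(iv) *$P^t((v,\mathbf z),\cdot)\to\pi_a$ weakly as $t\to\infty$ outside a set of density zero.*

*In this case $X_0(t)/t\to-a/2$ almost surely.*

Property (ii) defines the weak domain of attraction in the terminology of [2]. Both theorems rest on a more general result. Call a state *tempered* if $\limsup_n(\log n)/x_n<\infty$. For any state in $\mathcal S$, define
$$
m(t)=\min_{n\ge1}\big(x_n-q_n\sqrt t\big).
$$
Let $q(t)$ be the value of $q_n$ at the largest minimizer, and put $a(t)=q(t)/\sqrt t$. The function $r\mapsto m(r^2)$ is concave, $q$ is nondecreasing, and $m'(t)=-a(t)/2$ almost everywhere.

**Theorem 2.4.** *Let the initial state be tempered. Almost surely, $X_0(t)=m(t)+o(t)$, $V(t)=o(\sqrt t)$, and for every bounded continuous $F$,*
$$
\frac1T\int_0^T\big[F(V(t),\mathbf Z(t))-\pi_{a(t)}(F)\big]\,dt\longrightarrow0 .
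$$

The last result concerns finer scales.

**Theorem 2.5.** (a) *Let the initial gaps be i.i.d. $\operatorname{Exp}(\lambda)$, and let $\kappa$ be the solution of $\kappa\Psi(\kappa)/p_1(\kappa)=1-\lambda/(2g)$. For $k\ge0$ and $y>\kappa$, in probability,*
$$
\frac{X_{(k)}(t)}{\sqrt t}\to\kappa,\qquad 
\frac{\#\{i:X_i(t)\le y\sqrt t\}}{\sqrt t}\to\int_\kappa^y\Big(\lambda+(2g-\lambda)\frac{\Psi(r)}{\Psi(\kappa)}\Big)dr .
$$
(b) *Let the initial law be $\pi_0$. For $k\ge0$, the process $T^{-1/4}X_{(k)}(T\,\cdot)$ converges in law to $(2/\pi)^{1/4}g^{-1/2}$ times a fractional Brownian motion with Hurst index $1/4$.*

### 2.1 Organization

Section 3 proves Theorem 2.1, and Section 4 proves the main estimate. Sections 5–7 prove Theorem 2.4. Section 8 treats states that are not tempered. Theorems 2.2 and 2.3 are proved in Section 9, and Theorem 2.5 in Section 10.

## 3. Existence and Uniqueness of the Process

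**Proof of Theorem 2.1.** With $N$ particles, (1.2) turns (1.1) into an equation for $V$ that is Lipschitz in the supremum norm of $\int_0^\cdot V$. Picard iteration and Grönwall's lemma give a unique solution for every continuous $W$. It is nonanticipating and continuous in the initial data.

Let $(v,\mathbf z)\in\mathcal S$ and $T<\infty$. By the Borel–Cantelli lemma, $\sup_{t\le T}|W_i(t)|=O(q_i)$. So $x_i+W_i\ge x_i/2$ on $[0,T]$ for all large $i$. Every solution has $X_0\le|v|T+gT^2$ on $[0,T]$. Hence there is a random $N_0<\infty$ such that no particle with $i>N_0$ meets $X_0$ by time $T$. The $N$-particle solution, completed by free Brownian particles, is therefore the same on $[0,T]$ for all $N\ge N_0$, and it is the unique solution of (1.1). The bound $X_i\ge x_i/2$ shows that the state stays in $\mathcal S$. The strong Markov property follows from uniqueness, since the dynamics commute with translations and relabelings.

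If $(v,\mathbf z)\notin\mathcal S$, then $x_n\le Cq_n$ for infinitely many $n$. Take $t=4C^2$. For each $y$, along these $n$,
$$
\sum_i\mathbb P(x_i+W_i(t)\le y)\ge n\Psi\big(q_n/2-y/\sqrt t\big)\to\infty .
$$
So infinitely many $x_i+W_i(t)$ lie below every level, and (1.2) forces $L(t)=\infty$. ∎

**Remark 3.1.** On the closed set $\{\sum_ne^{-Kx_n}\le R\}$ we have $x_n\ge K^{-1}\log(n/R)$. There $N_0$ can be chosen uniformly for bounded $v$. Hence $P^tF$ is continuous on this set whenever $F$ is bounded and continuous.

## 4. A Time Reversal Estimate

Fix an initial state in $\mathcal S$ and write $\xi(t)=(X_0,V,X_1,X_2,\dots)(t)$. With $N$ particles, $\xi$ takes values in $E_N=\{(\xi_0,v,\xi_1,\dots,\xi_N):\xi_i\ge\xi_0\}$. Put $U(\xi)=2g\xi_0-v^2$ and $\mu_N(d\xi)=e^{U(\xi)}d\xi$.

**Lemma 4.1.** *Run the $N$-particle system on $[s,T]$ from the $\sigma$-finite initial measure $\mu_N$. The resulting path measure is invariant under the map that reverses time, changes the sign of $V$, and reverses the measures $d\ell_i$.*

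**Proof.** Define a measure $\mathbb Q$ as follows. The point $\xi(s)$ has Lebesgue measure on $E_N$. The $Y_i$ are independent reflected Brownian motions, $dY_i=d\beta_i+d\ell_i$. Finally, $dV=g\,dt-dL$ and $dX_0=V\,dt$.

Reflected Brownian motion is reversible for Lebesgue measure, and $\ell_i$ is an occupation density, so it is reversed along with the path. Given $Y$, the map $(X_0,V)(s)\mapsto(X_0,-V)(T)$ is affine and preserves area. The reversed pair solves the same two equations. Thus $\mathbb Q$ is invariant.

The process $V$ grows at most linearly in $\sup|\beta|$, so Girsanov's theorem applies [13, Corollary 3.5.16]. The path measure of the lemma has $\mathbb Q$-density
$$
\exp\Big(U(\xi(s))-\sum_i\int V\,d\beta_i-\frac N2\int V^2dt\Big).
$$
Since $\int V\,dL=\int V(g\,dt-dV)=\frac12[U(\xi(T))-U(\xi(s))]$, this equals
$$
\exp\Big(\frac{U(\xi(s))+U(\xi(T))}2-\sum_i\int V\,dY_i-\frac N2\int V^2dt\Big).
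$$
As $V$ has finite variation, $\int V\,dY_i$ is a Riemann–Stieltjes integral. Both $V$ and $dY_i$ change sign under the map, so the density is invariant. ∎

**Lemma 4.2.** *In the infinite system, the law of $\xi(s)$ restricted to $\{L(s)>0\}$ is absolutely continuous with respect to $\gamma_s=d\xi_0\,dv\otimes\bigotimes_iN(x_i,s)$. Moreover, $L(s)>0$ for all large $s$ almost surely.*

**Proof.** Let $Y$ be a reflected Brownian motion with local time $\ell$. We claim that $(Y(s),\ell(s),\int_0^s\ell\,dt)$ has a density on $\{\ell(s)>0\}$. The first two coordinates have a joint density there, by the reflection principle.

Fix $r>0$ and let $\tau$ be the time at which $\ell$ reaches $r$. List the lengths of the excursions completed by time $\tau$ as $e_1>e_2>\cdots$. By Itô's excursion theory, their local time labels $u_j$ are i.i.d. uniform on $[0,r]$. They are independent of the lengths, of the first zero of $Y$, and of the path after $\tau$. On $\{\tau<s\}$,
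$$
\int_0^s\ell\,dt=\sum_je_ju_j+\int_\tau^s\ell\,dt .
$$
Conditioning on all these variables except $u_1$ fixes $\tau$, $Y(s)$ and $\ell(s)$, and leaves the integral uniform on an interval. Letting $r\downarrow0$ proves the claim.

With $N$ particles, the change of measure in Lemma 4.1 makes the $Y_i$ independent reflected Brownian motions. On $\{L(s)>0\}$ some $\ell_j(s)$ is positive. By the claim, $(X_0,V,Y_j)(s)$ has a density on this event given the other paths, and the other $Y_i(s)$ have a joint density. This proves the first statement for $N$ particles completed by free ones. That vector equals $\xi(s)$ for all large $N$, so the statement holds for $\xi(s)$.

Finally, $L\equiv0$ would give $vt+gt^2/2\le x_1+W_1(t)$ for all $t$, which has probability zero. ∎

Define
$$
b_i(t)=\frac{x_i-X_i(t)}t,\qquad J(T)=\sum_i\int_1^Tb_i\,d\ell_i .
$$
Thus $b_i$ is the logarithmic derivative of $p_t(\cdot-x_i)$ at $X_i(t)$.

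A *test field* is a family $\Phi_i(t,\xi)=c(t)F_i(\xi)$, $i\ge1$, where $c$ is deterministic and piecewise $C^1$, and $F$ is given for each $N$ as a $C^1$ function on $E_N$. With $\partial_i=\partial/\partial\xi_i$, set
$$
\mathcal A_T(\Phi)=\sum_i\int_0^T\big(\partial_i\Phi_i+b_i\Phi_i-2\Phi_i^2\big)\,dt+2\sum_i\int_0^T\Phi_i\,d\ell_i .\tag{4.1}
$$
For the infinite system this means the lower limit, as $N\to\infty$, of (4.1) evaluated on the first $N$ particles. For all fields used below, dominated convergence shows that it is the same expression with infinite sums.

**Proposition 4.3.** *Let $T_k\ge k$ be deterministic, and let $\Phi^k$ be test fields vanishing for $t<\sqrt{T_k}$. Almost surely, for all large $k$ and $T=T_k$,*
$$
\mathcal A_T(\Phi^k)+\tfrac14V(T)^2\le\tfrac12J(T)+gX_0(T)+C\log T .\tag{4.2}
$$

**Proof.** *Step 1: finitely many particles.* Work under the path measure of Lemma 4.1. Let $\mathcal A$ and $J$ be defined with integrals over $[s,T]$, where $s>0$. Let $\widehat W_i$ be the Brownian motions driving the reversed path. Integrals against them are Itô integrals in reversed time.

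The forward and backward Riemann sums of $\Phi_i$ against $X_i$ add up to $-\sum\Delta\Phi_i\,\Delta X_i$. Therefore
$$
\int\Phi_i\,dW_i+\int\Phi_i\,d\widehat W_i=-\int\partial_i\Phi_i\,dt-2\int\Phi_i\,d\ell_i .\tag{4.3}
$$
Put $\mathbf p_t(\xi)=\prod_{i\le N}p_t(\xi_i-x_i)$. Itô's formula in reversed time and the heat equation give
$$
\log\frac{\mathbf p_s(\xi(s))}{\mathbf p_T(\xi(T))}=\int b\cdot d\widehat W-\frac12\int|b|^2dt+J .\tag{4.4}
$$
Consider the forward and backward stochastic exponentials
$$
\mathcal E=\exp\Big(-2\int\Phi\cdot dW-2\int|\Phi|^2dt\Big),\qquad
\widehat{\mathcal E}=\exp\Big(\int(b-2\Phi)\cdot d\widehat W-\frac12\int|b-2\Phi|^2dt\Big).
$$
Their conditional means, given $\xi(s)$ and $\xi(T)$ respectively, are at most one. By (4.3) and (4.4),
$$
\mathcal E\,\widehat{\mathcal E}=\frac{\mathbf p_s(\xi(s))}{\mathbf p_T(\xi(T))}\,e^{2\mathcal A-J}.
$$
Now start the system at time $s$ from a sub-probability measure $\rho\,\mathbf p_s\,d\mu_N$ with $\rho\le R$. Let $w(\xi)=(1+|\xi_0|)^{-1}(1+|v|)^{-1}$. By the Cauchy–Schwarz inequality,
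$$
\begin{aligned}
\mathbb E\Big[e^{\mathcal A-J/2}\,(we^{-U/2})(\xi(T))\Big]
&=\mathbb E_{\mu_N}\Big[\big\{(\rho^2\mathbf p_s)(\xi(s))\,\mathcal E\big\}^{1/2}\big\{(w^2e^{-U}\mathbf p_T)(\xi(T))\,\widehat{\mathcal E}\big\}^{1/2}\Big]\\
&\le\Big(\int\rho^2\mathbf p_s\,d\mu_N\Big)^{1/2}\Big(\int w^2\,d\xi_0\,dv\Big)^{1/2}\le2\sqrt R .
\end{aligned}\tag{4.5}
$$

*Step 2: the infinite system.* Let $\rho_s$ be the density in Lemma 4.2, taken with respect to $e^U\gamma_s$. Let $G=\{L(s)>0,\ \rho_s(\xi(s))\le R\}$. On $G$, the law of $(X_0,V,X_1,\dots,X_N)(s)$ satisfies the assumption of Step 1 for every $N$. The $N$-particle system started from this vector agrees on $[s,T]$ with the infinite one for all large $N$. By Fatou's lemma, (4.5) holds for the infinite system with $1_G$ inserted in the expectation.

By Markov's inequality and the Borel–Cantelli lemma, almost surely on $G$, for large $k$ and $T=T_k$,
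$$
\mathcal A_T(\Phi^k)-\tfrac12J(T)-gX_0(T)+\tfrac12V(T)^2+\log w(\xi(T))\le3\log T .
$$
By (1.2), $|X_0(T)|\le T(|v|+gT+|V(T)|)$. Hence $-\log w(\xi(T))\le\frac14V(T)^2+C\log T$, and (4.2) holds on $G$. The union of the events $G$ over integers $s$ and $R$ has probability one. ∎

## 5. The Position of the Inert Particle

We now estimate the right side of (4.2). The first lemma holds for every state in $\mathcal S$.

**Lemma 5.1.** *Almost surely $\sup_{s\le t}X_0(s)=o(t)$. Moreover, for each $\varepsilon\in(0,1)$ and all large $t$,*
$$
X_i(t)\ge x_i-(1+\varepsilon)q_i\sqrt t-\varepsilon t\quad\text{for all }i\ge1,\tag{5.1}
$$
$$
X_0(t)\le m\big((1-\varepsilon)^2t\big)+\varepsilon t .\tag{5.2}
$$

**Proof.** If the maximum of $X_0$ on $[0,t]$ is positive, it is attained at a time $s$ with $V(s)\ge0$. Then, for any $n$,
$$
\sum_{i\le n}\big(X_0(s)-x_i-W_i(s)\big)\le L(s)\le v+gt .
$$
So $\limsup_t t^{-1}\sup_{s\le t}X_0(s)\le g/n$, which proves the first claim.

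For integers $k$,
$$
\mathbb P\Big(\min_{[0,k]}W_i\le-(1+\varepsilon)q_i\sqrt k-\varepsilon k\Big)\le i^{-(1+\varepsilon)^2}e^{-\varepsilon^2k/2}.
$$
This is summable in $(i,k)$. As $\varepsilon$ is arbitrary, (5.1) follows.

For (5.2), put $\theta=1-\varepsilon/2$ and $\varrho=(1-\theta^2)/2$. The event that $W_i\le1-\theta q_n\sqrt k$ throughout $[k,k+1]$ has probability at least $c\Psi(\theta q_n)=n^{-\theta^2+o(1)}$. By Chernoff's bound and the Borel–Cantelli lemma, for all large $n$ and all $0\le k\le n$ it occurs for at least $n^\varrho$ indices $i\le n$.

Consider the barrier $x_n+2-\theta q_n(\sqrt{s+1}-2)$, which starts above $X_0(0)$. Suppose $X_0$ first meets it at a time $s\le n^{\varrho/2}$. Comparing slopes gives $V(s)\ge-q_n$. On the other hand, each of the above indices, for $k=\lfloor s\rfloor$, has $\ell_i(s)\ge1$. So $V(s)\le v+gn^{\varrho/2}-n^\varrho$, a contradiction for large $n$. Thus $X_0$ stays below the barrier until time $n^{\varrho/2}$.

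Given a large $t$, let $n$ be a minimizer for $m((1-\varepsilon)^2t)$. If $q_n\le\varepsilon\sqrt t/2$, the right side of (5.2) is at least $\varepsilon t/2$, and the first claim suffices. Otherwise $n\ge e^{\varepsilon^2t/8}$, so $t\le n^{\varrho/2}$, and the barrier gives (5.2). ∎

For a tempered state we have $q_i^2\le C(1+x_i)$. Combining this with $m(t)\le x_1$ and with (5.1) gives
$$
\sup_{t\ge1}a(t)<\infty,\qquad x_i\le2X_i(t)+Ct\quad\text{for all $i$ and all large }t.\tag{5.3}
$$
In particular $m$ is Lipschitz on $[1,\infty)$, and $b_i\le C+X_i/t$ for large $t$. Define
$$
\delta(t)=\sup\{|b_i(t)-a(t)|:\ Y_i(t)\le\sqrt t\},
$$
with $\sup\emptyset=0$.

**Lemma 5.2.** *Let the initial state be tempered. Almost surely, $\int_1^T\delta\,dt=o(T)$, $X_0(t)=m(t)+o(t)$ and $V(t)=o(\sqrt t)$. For any test fields $\Phi^T$, $T\in\mathbb N$, vanishing for $t<\sqrt T$, almost surely*
$$
\mathcal A_T(\Phi^T)\le o(T).\tag{5.4}
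$$

**Proof.** For large $t$ in the support of $d\ell_i$ we have $b_i\le C$. So $J(T)\le C(T+|V(T)|)+O(1)$. Then (4.2) with $\Phi=0$ gives $V(T)=O(\sqrt T)$ for integers $T$, and (1.2) extends this to all times.

Suppose $Y_i(t)\le\sqrt t$. By (5.2), $X_i(t)\le m(t)+o(t)$. So $x_i=O(t)$ and $q_i=O(\sqrt t)$ by (5.3). Now (5.1) gives, uniformly over such $i$,
$$
m(t)\le x_i-q_i\sqrt t\le X_i(t)+o(t)\le m(t)+o(t).\tag{5.5}
$$
Hence $b_i=q_i/\sqrt t+o(1)$. For $t_\pm=(1\pm\varepsilon)^2t$,
$$
x_i-(1\pm\varepsilon)q_i\sqrt t\ge m(t_\pm)\ge m(t)\mp\varepsilon q(t_\pm)\sqrt t .
$$
Together with (5.5), this gives $q(t_-)-o(\sqrt t)\le q_i\le q(t_+)+o(\sqrt t)$. Therefore
$$
\delta(t)\le\omega(t)+o(1),\qquad\omega(t)=\frac{q(t_+)-q(t_-)}{\sqrt t}.
$$
Since $m'=-a/2$ and $m$ is Lipschitz, $\int_1^T\omega\,dt\le C\varepsilon T+O(1)$ for $\varepsilon<1/2$.

As $q$ is monotone and $O(\sqrt t)$, both $\omega$ and $a$ have variation $O(\log T)$ on $[1,T]$. Integration by parts shows that their integrals against $dV=g\,dt-dL$ are $O(\sqrt T\log T)$. It follows that $\int_1^T\delta\,(dt+dL)=o(T)$, and
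$$
J(T)=\int_1^Ta\,dL+o(T)=-2g\,m(T)+o(T).
$$
So the right side of (4.2) equals $g(X_0(T)-m(T))+o(T)$. This is at most $o(T)$ by (5.2), which proves (5.4). Taking $\Phi=0$ gives the claims on $X_0$ and $V$ at integer times, and (1.2) extends them to all times. ∎

**Lemma 5.3.** *For $a\ge0$, the statements $(\log n)/x_n\to a$, $m(t)/t\to-a/2$ and $a(t)\to a$ are equivalent.*

**Proof.** The third implies the second by integration. The converse follows from the concavity bounds
$$
m(t_-)-m(t)\le\varepsilon t\,a(t)\le m(t)-m(t_+).
$$
Assume the first. If $a>0$, then $x_n\sim q_n^2/(2a)$ and $q_{n+1}-q_n\to0$, so $m(t)\sim-at/2$. If $a=0$, then $x_n\ge q_n^2/(2\varepsilon)-C_\varepsilon$ for every $\varepsilon>0$, so $m(t)=o(t)$.

Conversely, assume the last two. Use $x_n\ge m(t)+q_n\sqrt t$ with $\sqrt t=q_n/a'$ and let $a'\downarrow a$. This gives $\limsup(\log n)/x_n\le a$. If $a>0$, take $\sqrt t=(1+\varepsilon)q_n/a$. For large $n$ we have $q(t)>q_n$, so
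$$
x_n\le m(t)+q(t)\sqrt t\sim(1+\varepsilon)^2(\log n)/a.\qquad∎
$$

## 6. Tightness

We begin with a bound on the local time collected while the inert particle retreats.

**Lemma 6.1.** *Let $\sigma$ be a stopping time with $V(\sigma)\le-M<0$, and let $\tau$ be the next time at which $V=-M/2$. Then $\tau\ge\sigma+M/(2g)$, and*
$$
L(\tau)-L(\sigma)\le\sum_i\big(\zeta_i-Y_i(\sigma)\big)^+,
$$
*where the $\zeta_i$ are i.i.d. $\operatorname{Exp}(M)$ and independent of $\mathcal F_\sigma$.*

**Proof.** Apply (1.2) from time $\sigma$, with $\zeta_i=\sup_{u\ge0}(W_i(\sigma)-W_i(\sigma+u)-Mu/2)$. ∎

In the rest of this section and in Section 7, the initial state is tempered. For a large constant $K>\sup_{t\ge1}a(t)$, put
$$
A=\sum_ie^{-KY_i},\qquad r_i=\frac{e^{-KY_i}}{\big(\sum_je^{-4KY_j}\big)^{1/4}},\qquad H=\sum_ir_i\ \ge\ A^{3/4}.
$$
Unlike $A$, the quantity $H$ does not depend on $X_0$. It still detects a dense cluster after the inert particle has been thrown away from it.

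**Proposition 6.2.** *If $K$ is large enough, then almost surely $\int_0^T(H+|V|^{1/4})\,dt=O(T)$.*

**Proof.** *Step 1: the bound on $H$.* Let $t$ be large. If $X_i<2t$, then $b_i\le C_1$, with $C_1$ independent of $K$. Suppose $X_i\ge2t$. By (1.2) and Lemma 5.1, $X_1(t)\le t$, so $r_i\le e^{-KX_i/2}$. By (5.3), $b_i$ and $\log i$ are at most $CX_i$. For large $K$, these particles therefore contribute at most $1$ to $\sum b_ir_i$. Thus $\sum b_ir_i\le C_1H+1$.

Take $\Phi_i=-1_{[T/2,T]}(t)\,r_i$. Since $\partial_ir_i=-K(1-r_i^4)r_i$ and $\sum r_i^4=1$,
$$
\mathcal A_T(\Phi)\ge\int_{T/2}^T\big[(K-C_1-2)H-K-1\big]dt-2L(T).
$$
Fix such a $K$ with $K>C_1+2$. Using (5.4) and $L(T)=O(T)$, and summing over dyadic $T$, we get $\int_0^TH\,dt=O(T)$.

*Step 2: negative velocities.* For $M\ge\max(K,2g)$ and integers $k\ge0$, let
$$
D_k=\int_k^{k+1}1_{\{-2M\le V\le-M\}}\,dL,\qquad D_k'=\min\Big(M,\ M^{-1/2}\int_k^{k+2}H\,dt\Big).
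$$
Since $dL=g\,dt-dV$, we have $D_k\le g+M\le2M$. Let $\sigma$ be the first time in $[k,k+1]$ with $V\le-M$. If there is none, then $D_k=0$. Otherwise Lemma 6.1 gives
$$
\mathbb E[D_k\mid\mathcal F_\sigma]\le\min\big(2M,A(\sigma)/M\big)\le2\min\big(M,M^{-1/2}A(\sigma)^{3/4}\big).\tag{6.1}
$$
Let $\omega_i=\sup_{u\le1}|W_i(\sigma+u)-W_i(\sigma)|$. On $[\sigma,\sigma+1]$ we have $X_0\le X_0(\sigma)$, so $-\omega_i\le X_i-X_i(\sigma)\le2\omega_i$. Put
$$
\Xi=A(\sigma)^{-1}\sum_ie^{-KY_i(\sigma)}e^{4K\omega_i}.
$$
On this interval,
$$
\sum_ie^{-4K(X_i-X_0(\sigma))}\le A(\sigma)\,\Xi,\qquad\sum_ie^{-K(X_i-X_0(\sigma))}\ge A(\sigma)\,\Xi^{-1/2},
$$
the second bound by Jensen's inequality. So $H\ge(A(\sigma)/\Xi)^{3/4}$ there. Since $\mathbb E[\Xi\mid\mathcal F_\sigma]\le C$, we have $\int_k^{k+2}H\,dt\ge cA(\sigma)^{3/4}$ with conditional probability at least $1/2$.

With (6.1), this gives $\mathbb E[D_k\mid\mathcal F_k]\le C_2\mathbb E[D_k'\mid\mathcal F_k]$, where $C_2\ge1$ does not depend on $M$ or $k$. For random variables $x,y\in[0,\frac12]$, the Cauchy–Schwarz inequality gives $\mathbb Ee^{x-y}\le\exp(2\mathbb Ex-\frac12\mathbb Ey)$. Hence
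$$
\mathbb E\Big[\exp\Big(\frac{D_k}{8C_2M}-\frac{D_k'}{2M}\Big)\,\Big|\,\mathcal F_k\Big]\le1 .
$$
Multiply these factors over even and odd $k$ separately. With probability at least $1-2T^{-2}$,
$$
\sum_{k<T}D_k\le CM^{-1/2}\int_0^{T+1}H\,dt+CM\log T .
$$
Almost surely this holds for all large integers $T$ and all dyadic $M$ between $\max(K,2g)$ and $\sqrt T$. Multiply by $M^{1/4}$ and sum over $M$. Since $V(t)=o(\sqrt t)$, we obtain $\int_0^T(V^-)^{1/4}dL=O(T)$.

*Step 3: positive velocities.* By (1.3), the energy $\mathsf E=V^2+2gZ_1$ satisfies
$$
d\mathsf E=2g\,dB_1+2(g-V)\,dL-g\,d\Lambda_2 ,
$$
and $\mathsf E=V^2$ on the support of $dL$. Apply Itô's formula to $(1+\mathsf E)^{5/8}$. This function is positive, increasing and concave, with bounded derivative. We get
$$
\int_0^T(V-g)(1+V^2)^{-3/8}\,dL\le o(T).
$$
With Step 2, this gives $\int_0^T|V|^{1/4}dL=O(T)$. Finally, $g\,dt=dL+dV$ and $\int_0^T|V|^{1/4}dV=O(T^{5/8})$. ∎

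## 7. Identification of the Limit

**Proof of Theorem 2.4.** By Lemma 5.2, only the statement about time averages remains. It suffices to consider integers $T$.

Let $\eta_t=\sum_i\delta_{Y_i(t)}$, a point measure on $[0,\infty)$, and use the vague topology. The sets $\{A\le R\}$ are compact. By Proposition 6.2, the measures
$$
\frac1T\int_0^T\delta_{(t/T,V(t),\eta_t)}\,dt
$$
are almost surely tight, and their limit points are carried by $\{A<\infty\}$. By Tietze's extension theorem, we may pass to the limit in the integral of any bounded function that is continuous on each set $\{A\le R\}$.

Take a subsequence along which these measures converge, to $du\,\Theta_u(dv,d\eta)$ say. By Helly's theorem we may also assume that $a(uT)\to\alpha(u)$ for almost every $u\in[0,1]$. It suffices to prove that $\Theta_u=\pi_{\alpha(u)}$ for almost every $u$, since the gaps are continuous functions of an infinite configuration $\eta$. We write $\alpha=\alpha(u)$ and
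$$
I(\psi)=\int_0^\infty\psi(y)e^{\alpha y}dy .
$$

Let $\mathcal H$ be the convex set of smooth $h:[0,\infty)\to(0,1)$ that equal a multiple of $e^{-2Ky}$ for large $y$. For $h\in\mathcal H$, continuous $\psi=O(e^{-2Ky})$ and $\eta=\sum\delta_{y_j}$, set
$$
\Pi_h=\prod_j(1-h(y_j)),\qquad 
\Pi_{h,\psi}=\sum_i\psi(y_i)\prod_{j\ne i}(1-h(y_j))=-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Pi_{h+\varepsilon\psi}.
$$
Both are continuous on each $\{A\le R\}$. Both are bounded, because $|\Pi_{h,\psi}|\le Cse^{-cs}$ with $s=\sum_je^{-2Ky_j}$.

Below, $f\in C_c^\infty(\mathbb R)$ and $\varphi\in C_c^\infty([0,\infty))$. Almost sure statements are first made for countable dense families of test functions and parameters. The resulting identities for $\Theta_u$ extend to all test functions by dominated convergence.

*Step 1: the Brownian particles.* For $0<u_1<u_2\le1$ and $\lambda\in\mathbb R$, take
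$$
\Phi_i=\lambda\,1_{[u_1T,u_2T]}(t)\,f(V)\,\varphi(Y_i)\prod_{j\ne i}(1-h(Y_j)).
$$
Then $\sum\Phi_i^2\le C\lambda^2$. By Lemma 5.2, replacing $b_i$ by $a(t)$ in (4.1) costs $o(T)$. Divide (5.4) by $|\lambda|T$, let $T\to\infty$, and then let $\lambda\to0$ from both sides. This gives
$$
\frac1T\int_{u_1T}^{u_2T}f(V)\Big[\Pi_{h,\varphi'+a(t)\varphi}\,dt+\frac{2\varphi(0)}{1-h(0)}\,\Pi_h\,dL\Big]\longrightarrow0 .\tag{7.1}
$$

Every $\psi\in C_c^\infty([0,\infty))$ with $I(\psi)=0$ can be written as $\varphi'+\alpha\varphi$ with $\varphi(0)=0$. So $\Theta_u[f\,\Pi_{h,\psi}]=0$ for such $\psi$. By approximation, the same holds for $\psi=h_1-h_0$ when $h_0,h_1\in\mathcal H$ and $I(h_0)=I(h_1)$. Integrating along the segment from $h_0$ to $h_1$ shows that $\Theta_u[f\,\Pi_h]$ depends on $h$ only through $I=I(h)$, which ranges over $(0,\infty)$. Thus there are differentiable functions $\Gamma_f$ with
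$$
\Theta_u[f\,\Pi_h]=\Gamma_f(I),\qquad\Theta_u[f\,\Pi_{h,\psi}]=-\Gamma_f'(I)\,I(\psi).\tag{7.2}
$$
Now take $\varphi(0)=1$ in (7.1). Since $I(\varphi'+\alpha\varphi)=-1$,
$$
\frac1T\int_{u_1T}^{u_2T}\frac{f(V)\,\Pi_h}{1-h(0)}\,dL\longrightarrow-\frac12\int_{u_1}^{u_2}\Gamma_f'(I)\,du .\tag{7.3}
$$

*Step 2: the inert particle.* By Itô's formula, up to a martingale with quadratic variation $O(t)$,
$$
d\big(f(V)\Pi_h\big)=f'(V)\Pi_h\,(g\,dt-dL)+f(V)\big(V\Pi_{h,h'}-\tfrac12\Pi_{h,h''}\big)dt-\frac{h'(0)f(V)\Pi_h}{1-h(0)}\,dL .
$$
Integrate over $[u_1T,u_2T]$, divide by $T$, and use (7.2) and (7.3). Note that $I(h')=-h(0)-\alpha I$ and $I(h'')=-h'(0)-\alpha I(h')$. The terms containing $h'(0)$ cancel, and for almost every $u$,
$$
g\,\Gamma_{f'}(I)+\tfrac12\big(1-h(0)\big)\Gamma_{f'}'(I)+\big(h(0)+\alpha I\big)\Gamma'_{(v+\alpha/2)f}(I)=0 .\tag{7.4}
$$
We can vary $h(0)$ while keeping $I$ fixed. Therefore
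$$
\Gamma'_{(v+\alpha/2)f}=\tfrac12\Gamma'_{f'},\qquad 2g\,\Gamma_{f'}+(1+\alpha I)\,\Gamma'_{f'}=0 .\tag{7.5}
$$

*Step 3: solving (7.5).* Let $G_\alpha(I)=(1+\alpha I)^{-2g/\alpha}$, with $G_0(I)=e^{-2gI}$. Since $\Gamma_f(0+)=\Theta_u[f]$, the second equation gives $\Gamma_{f'}=\Theta_u[f']\,G_\alpha$. Each $f\in C_c^\infty$ is the bounded pointwise limit of $f-f(\cdot-n)$, which is the derivative of a function in $C_c^\infty$. Hence
$$
\Theta_u[f\,\Pi_h]=\Theta_u[f]\;G_\alpha(I(h)).
$$
The first equation in (7.5) now reads $\Theta_u[(v+\alpha/2)f]=\frac12\Theta_u[f']$. This characterizes the law $N(-\alpha/2,1/2)$.

So $\eta$ is independent of $v$ and has generating functional $G_\alpha(I(h))$. For $\alpha=0$, it is a Poisson process of rate $2g$. For $\alpha>0$, it is a Poisson process with random intensity $\chi e^{\alpha y}dy$, where $\chi$ is Gamma distributed with shape $2g/\alpha$ and rate $1/\alpha$. Given its points in $[0,y]$, say $n$ of them, $\chi$ has shape $2g/\alpha+n$ and rate $e^{\alpha y}/\alpha$. The next point therefore arrives at rate $2g+n\alpha$. Thus the gaps are independent with laws $\operatorname{Exp}(2g+(i-1)\alpha)$, and $\Theta_u=\pi_\alpha$. ∎

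## 8. Configurations of Superexponential Growth

**Proposition 8.1.** *Let $(v,\mathbf z)\in\mathcal S$. If $\frac1T\int_0^TP^t((v,\mathbf z),\cdot)\,dt$ converges weakly to a probability measure $\mu$ with $\mu(\mathcal S)=1$, then $(v,\mathbf z)$ is tempered.*

**Proof.** Put $\beta(t)=-m(t)/t$ for $t\ge1$.

*Step 1: $\beta(t)\le Ct$.* By tightness, there is an $R$ such that, for all large $T$, some $t\in[T,2T]$ satisfies
$$
\mathbb P\big(Z_1(t)\le R,\ V(t+1)\ge-R\big)\ge9/10 .
$$
Let $N_t(y)=\#\{i:x_i+W_i(t)\le y\}$, and choose $y$ with $\mathbb EN_t(y)=1/10$. With probability at least $4/5$, the event above occurs and $N_t(y)=0$. In that case $X_0(t+1)\ge y-2R-g$ by (1.2). With $R'=2R+g+1$, it follows that
$$
N_{t+1}(y-R')\le L(t+1)\le Ct .
$$
Since $N_{t+1}$ is a sum of independent indicators, Chebyshev's inequality gives $\mathbb EN_{t+1}(y-R')\le Ct$.

Suppose $y\le-t^2$. For large $t$, each $d=x_i-y$ satisfies $(d+R')/\sqrt{t+1}\le d/\sqrt t-1$. Since $\Psi(r-1)\ge e^{r-1}\Psi(r)$, we get $\mathbb EN_{t+1}(y-R')\ge\frac1{10}e^{t^{3/2}-1}$, a contradiction.

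Thus $y>-t^2$, and $n\Psi((x_n+t^2)/\sqrt t)\le1/10$ for all $n$. As $\Psi(r)\ge\frac14e^{-r^2}$, this forces $x_n+t^2\ge q_n\sqrt t/2$. Hence $m(T/4)\ge m(t/4)\ge-4T^2$, which proves the claim.

*Step 2: choice of times.* If $\beta$ is bounded above, optimizing $x_n\ge q_n\sqrt t-Ct$ over $t$ shows that the state is tempered. Suppose then that $\beta$ is unbounded above.

By Step 1, for each $T_0\ge1$ the function $\beta(t)/(T_0+t)^2$ attains its maximum at some $T$. Put $B=\beta(T)$. Then
$$
B\ge\tfrac14\max_{[1,T_0]}\beta,\qquad B\le CT,\qquad\beta\le27^2B\ \text{ on }[1,27T].
$$
Letting $T_0\to\infty$, we obtain a sequence $T=T_k\ge k$ with these properties and $B\to\infty$.

*Step 3: contradiction.* Let $t\le3T$ be large and in the support of $d\ell_i$. By Lemma 5.1, $b_i\le2q_i/\sqrt t+1$ and $x_i-2q_i\sqrt t\le2t$. Also $x_i-3q_i\sqrt t\ge m(9t)$. Hence $q_i/\sqrt t\le2+9\beta(9t)$, and $b_i\le CB$. So $J(3T)\le CB(T+|V(3T)|)+O(1)$. Proposition 4.3 now gives, for any test fields supported in $[2T,3T]$ and all large $k$,
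$$
\mathcal A_{3T}(\Phi)\le CBT+CB^2\le CBT .\tag{8.1}
$$

Take $\varphi\in C_c^\infty([0,\infty))$ with $0\le\varphi\le1$, and set
$$
\Phi_i=\frac B{16}\,1_{[2T,3T]}(t)\,\frac{\varphi(Y_i)^2}{1+\sum_j\varphi(Y_j)},\qquad S=\frac{\sum_i\varphi(Y_i)^2}{1+\sum_j\varphi(Y_j)} .
$$
Then $\sum_i|\partial_i\Phi_i|\le CB$. For $t\in[2T,3T]$, (5.2) with $\varepsilon=1/4$ gives $X_0(t)\le-(B-1)T$. Since $x_i\ge0$, we have $b_i\ge B/4$ whenever $\Phi_i\ne0$. Therefore
$$
\mathcal A_{3T}(\Phi)\ge\frac{B^2}{128}\int_{2T}^{3T}S\,dt-CBT .
$$
By (8.1), $\frac1T\int_{2T}^{3T}S\,dt\to0$ almost surely. The function $S$ is bounded and continuous on $\mathcal S$, so taking expectations gives $\mu(S)=0$. This is false if $\varphi=1$ on a long enough interval $[0,R]$. ∎

## 9. Stationary Distributions and Domains of Attraction

**Proof of Theorem 2.2.** Start from a state with $(\log n)/x_n\to a$. By Theorem 2.4 and Lemma 5.3, the occupation measures converge to $\pi_a$ almost surely. Let $F$ be bounded and continuous. By Remark 3.1 and Proposition 6.2, the time averages of $P^rF$ also converge, to $\pi_a(P^rF)$. Taking expectations,
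$$
\pi_a(P^rF)=\lim_{T\to\infty}\frac1T\int_0^TP^{t+r}F(v,\mathbf z)\,dt=\pi_a(F).
$$
So each $\pi_a$, and hence each mixture, is stationary.

Conversely, let $\mu$ be stationary. By Birkhoff's theorem, for $\mu$-almost every $(v,\mathbf z)$ the time-averaged laws converge weakly to a probability measure $\mu_{v,\mathbf z}$, and $\mu=\int\mu_{v,\mathbf z}\,d\mu$. In particular $\mu_{v,\mathbf z}(\mathcal S)=1$ almost surely. By Proposition 8.1, $\mu$-almost every state is tempered.

Theorem 2.4 then gives $\mu_{v,\mathbf z}=\lim\frac1T\int_0^T\pi_{a(t)}\,dt$. Since $a(\cdot)$ is bounded on $[1,\infty)$, this limit is a mixture of the $\pi_a$. For any such mixture, the mixing measure is the law of $\lim_n(\log n)/x_n$. It is therefore unique and depends measurably on $(v,\mathbf z)$. Integrating over $\mu$ completes the proof. ∎

**Proof of Theorem 2.3.** By Theorem 2.4 and Lemma 5.3, (i) implies (iii) and $X_0(t)/t\to-a/2$. Each of (iii) and (iv) implies (ii).

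Assume (ii). The state is tempered by Proposition 8.1, so $\frac1T\int_1^T\pi_{a(t)}\,dt\to\pi_a$ by Theorem 2.4. As $a(\cdot)$ is bounded, the mean velocities converge too. This says that $m(T)/T\to-a/2$, and Lemma 5.3 gives (i).

It remains to show that (i) implies (iv). Let $c$ be a bounded deterministic function of time with bounded derivatives of all orders. Along a subsequence, the weighted occupation measures $\frac1T\int_0^Tc(t)\,\delta_{(V(t),\eta_t)}\,dt$ converge to a signed measure $\Theta^c$, and likewise for $c'$ and $c''$. By (iii), $|\Theta^c|\le\|c\|_\infty\pi_a$.

Repeat Steps 1 and 2 of Section 7 with the weight $c(t)1_{[\sqrt T,T]}(t)$ in place of $1_{[u_1T,u_2T]}(t)$. This gives $\Theta^c[f\Pi_h]=\Gamma^c_f(I)$. It also gives (7.4) for $\Gamma^c$, with $\alpha=a$ and with the additional term $\Gamma_f^{c'}(I)$ on the left.

The additional term does not involve $h(0)$, so the first identity in (7.5) still holds. Since $|\Gamma_f^c|\le CG_a$ vanishes at infinity, it integrates to $\Gamma^c_{(v+a/2)f}=\frac12\Gamma^c_{f'}$. Hence $\Gamma_f^c=\mathsf n(f)\,\Gamma_1^c$, where $\mathsf n=N(-a/2,1/2)$. The same holds for $c'$. What remains of (7.4) is
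$$
2\,\mathsf n(f)\,\Gamma_1^{c'}+\mathsf n(f')\big[2g\,\Gamma_1^c+(1+aI)(\Gamma_1^c)'\big]=0 .
$$
Choose $f$ with $\mathsf n(f)=0\ne\mathsf n(f')$. The bracket vanishes, so $\Theta^c$ is a multiple of $\pi_a$.

Now let $F$ be bounded and continuous with $\pi_a(F)=0$, and put $e(t)=P^tF(v,\mathbf z)$. Taking expectations in what we have shown gives $\frac1T\int_0^Tc\,e\,dt\to0$. By the Markov property and Remark 3.1,
$$
\limsup_{T\to\infty}\frac1T\int_0^T|e(t+s)-e(t)|\,dt\le\pi_a|P^sF-F| ,
$$
which tends to $0$ as $s\downarrow0$. Take for $c$ a mollification of $e$ at a scale tending to zero. We obtain $\frac1T\int_0^Te^2\,dt\to0$. The Koopman–von Neumann lemma, applied to a countable convergence-determining family of functions $F$, gives (iv). ∎

## 10. Hydrodynamic Limit and Path Asymptotics

Let $\widetilde X_{(k)}$, $k\ge1$, be the ranked particles of the infinite Atlas model with drift $g$, started from $(x_i)$. We use two known results.

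- **[8, Theorem 1.2].** Let the gaps be i.i.d. $\operatorname{Exp}(\lambda)$. In probability and uniformly in $t\in[0,1]$, $T^{-1/2}\widetilde X_{(1)}(Tt)\to\kappa\sqrt t$, and $T^{-1/2}\sum_k\delta_{\widetilde X_{(k)}(Tt)/\sqrt T}$ converges to the measure with density
$$
\Big(\lambda+(2g-\lambda)\frac{\Psi(y/\sqrt t)}{\Psi(\kappa)}\Big)1_{\{y>\kappa\sqrt t\}} .
$$
The convergence is in the bounded Lipschitz metric on each half-line $(-\infty,R]$.
- **[10, Theorem 1.1 and its corollary].** For $\lambda=2g$, the process $T^{-1/4}\widetilde X_{(1)}(T\,\cdot)$ converges in law to the limit in Theorem 2.5(b).

The following coupling transfers them to our model.

**Lemma 10.1.** *The two models can be coupled so that, for all $t$,*
$$
\sup_{k\ge1}\big|X_{(k)}(t)-\widetilde X_{(k)}(t)\big|\le2\sup_{s\le t}|V(s)-v| .
$$

**Proof.** With $N$ particles, the ranked Atlas model is the unique solution of (1.3) with $\Lambda_1$ replaced by $\widetilde\Lambda_1(t)=2gt$ [12, 17]. Drive both systems by the same $B_k$, and put $d_k=\sup_{s\le t}|\Lambda_k(s)-\widetilde\Lambda_k(s)|$.

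Skorokhod's formula for the gap $Z_k$ gives $d_k\le\frac12(d_{k-1}+d_{k+1})$ for $2\le k\le N$. Since $d_{N+1}=0$, convexity yields $d_k\le d_1=2\sup_{s\le t}|V(s)-v|$. The bound now follows from (1.3).

As $N\to\infty$, each finite system converges in law to its infinite version, by Section 3 and [19]. Any limit point of the joint laws is a coupling as required. ∎

**Proof of Theorem 2.5.** (a) The initial state is almost surely tempered, so $\sup_{t\le T}|V(t)|=o(\sqrt T)$ by Theorem 2.4. By Lemma 10.1, the quoted result of [8] holds for our Brownian particles. This proves all the claims with $k\ge1$. For $k=0$ we show that $Z_1(T)=o(\sqrt T)$ in probability.

The limiting density is bounded. So, uniformly in $t\le T$, every unit interval below $(|\kappa|+2)\sqrt T$ contains $o(\sqrt T)$ particles. With probability tending to one, all particles above that level have $Y_i\ge\sqrt T$. Their contribution to $\sum_ie^{-Y_i}$ is negligible, because $\sum_i\sup_{t\le T}e^{-(x_i+W_i(t))/\sqrt T}$ has mean $O(\sqrt T)$. Hence, in probability,
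$$
\sup_{t\le T}\sum_ie^{-Y_i(t)}=o(\sqrt T).
$$
Let $M=\varepsilon T^{1/4}$. In the setting of Lemma 6.1, $\mathbb E\exp(\frac M2(\zeta_i-y)^+)=1+e^{-My}$. Thus, for large $T$,
$$
\mathbb P\big(L(\tau)-L(\sigma)\ge M\mid\mathcal F_\sigma\big)\le\exp\Big(\sum_ie^{-Y_i(\sigma)}-\frac{M^2}2\Big).
$$
Only $O(T)$ passages of $V$ from $-M$ to $-M/2$ can start before time $T$. So $V>-2M$ on $[0,T]$ with probability tending to one. That is, $\sup_{t\le T}V^-(t)=o(T^{1/4})$ in probability.

Let $s$ be the last collision time before $T$, or $0$ if there is none. On $[s,T]$ the velocity grows at rate $g$, so $T-s=o(\sqrt T)$. By (1.3),
$$
Z_1(T)\le z_1+\frac{V^-(s)^2}{2g}+B_1(T)-B_1(s)=o(\sqrt T)
$$
in probability.

(b) By stationarity and a union bound, $|V(j)|$ and $X_{(k)}(j)-X_0(j)$ are $O(\log T)$ over integers $j\le T+1$. By (1.2), so are $\sup_{t\le T}|V(t)|$ and the increments of $L$ over unit intervals. Following the $k$ lowest particles from each integer time, we get
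$$
\sup_{t\le T}\big(X_{(k)}(t)-X_0(t)\big)=O(\log T).
$$
Lemma 10.1 now gives $\sup_{t\le T}|X_{(k)}(t)-\widetilde X_{(1)}(t)|=O(\log T)$ for each $k\ge0$. The result of [10] completes the proof. ∎

## References

1. R. Atar and A. Budhiraja. On free boundary problems for the Atlas model. arXiv:2507.15479.
2. S. Banerjee and A. Budhiraja. Domains of attraction of invariant distributions of the infinite Atlas model. *Ann. Probab.* 50 (2022).
3. S. Banerjee and A. Budhiraja. Extremal invariant distributions of infinite Brownian particle systems with rank dependent drifts. arXiv:2207.08331.
4. S. Banerjee, A. Budhiraja and B. Estevez. The inert drift Atlas model. arXiv:2202.05893.
5. S. Banerjee, K. Burdzy and M. Duarte. Gravitation versus Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).
6. C. Barnes. Hydrodynamic limit and propagation of chaos for Brownian particles reflecting from a Newtonian barrier. *Ann. Appl. Probab.* 30 (2020).
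7. R. Bass, K. Burdzy, Z.-Q. Chen and M. Hairer. Stationary distributions for diffusions with inert drift. *Probab. Theory Related Fields* 146 (2010).
8. M. Cabezas, A. Dembo, A. Sarantsev and V. Sidoravicius. Brownian particles with rank-dependent drifts: out-of-equilibrium behavior. *Comm. Pure Appl. Math.* 72 (2019).
9. A. Dembo, M. Jara and S. Olla. The infinite Atlas process: convergence to equilibrium. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).
10. A. Dembo and L.-C. Tsai. Equilibrium fluctuation of the Atlas model. *Ann. Probab.* 45 (2017).
11. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* 118 (1988).
12. J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9 (1981).
13. I. Karatzas and S. Shreve. *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, 1991.
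14. F. B. Knight. On the path of an inert object impinged on one side by a Brownian particle. *Probab. Theory Related Fields* 121 (2001).
15. J. L. Lebowitz and H. Spohn. A Gallavotti–Cohen-type symmetry in the large deviation functional for stochastic dynamics. *J. Stat. Phys.* 95 (1999).
16. T. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988).
17. S. Pal and J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. *Ann. Appl. Probab.* 18 (2008).
18. A. Ruzmaikina and M. Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. *Ann. Probab.* 33 (2005).
19. A. Sarantsev. Infinite systems of competing Brownian particles. *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).
20. A. Sarantsev and L.-C. Tsai. Stationary gap distributions for infinite systems of competing Brownian particles. *Electron. J. Probab.* 22 (2017).
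21. H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg–Landau models. *Lett. Math. Phys.* 22 (1991).
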